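\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[letterpaper,tmargin=1.1in,bmargin=1.1in,lmargin=1.2in,rmargin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\title[Random one-relator groups: a counting proof]{Random one-relator groups embed into ascending HNN extensions of free groups: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Sapir and \v Spakulov\'a that a random one-relator group with at least 3 generators embeds into an ascending HNN extension of a finitely generated free group, and so is residually finite, virtually residually (finite $p$)-group for all large $p$, and coherent. Brownian motion is replaced by a direct count of words, and small cancellation theory by a computation in a free product. For relators of length $n$, the probability of failure is $O((\log n)^{-1/4})$.
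\end{abstract}

\maketitle

\section{Introduction}

It has been known since Baumslag and Solitar \cite{BaumSol} that a one-relator group need not be residually finite. Sapir and \v Spakulov\'a \cite{SS} showed that such examples are rare when there are at least three generators. They did so by embedding almost every such group into an ascending HNN extension of a finitely generated free group. Kielak, Kropholler and Wilkes \cite{KKW} adapted the method, including its use of Brownian motion, to several relators.

Some consequences of the embedding can now be reached in other ways. Small cancellation groups are residually finite by the work of Wise \cite{Wise} and Agol \cite{Agol}, and all one-relator groups are coherent by a theorem of Jaikin-Zapirain and Linton \cite{JL}. These results are much deeper than anything needed below, and they do not supply the embedding. In this paper we prove the embedding theorem by elementary means.

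Fix $k\ge3$, and let $F_k$ be the free group on $x_1,\dots,x_k$. A \emph{letter} is a generator or its inverse. For a word $R$ put $G_R=\langle x_1,\dots,x_k\mid R=1\rangle$. As in \cite{SS}, a random group of complexity $n$ can be chosen in three ways.

{\bf Model NR}. Take $G_R$, where $R$ is uniformly distributed among all words of length $n$, reduced or not.

{\bf Model CR}. Take $G_R$, where $R$ is uniformly distributed among the cyclically reduced words of length $n$.

{\bf Model IC}. Choose uniformly among the isomorphism classes of the groups $G_R$ with $R$ cyclically reduced of length $n$.

An \emph{ascending HNN extension} of a group $F$ is a group $\langle F,t\mid tft^{-1}=\Phi(f),\ f\in F\rangle$, where $\Phi\colon F\to F$ is an injective homomorphism. The following is the main theorem of \cite{SS}, with a rate of convergence added. Implied constants depend only on $k$.

\begin{theorem}\label{main}
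Let $k\ge 3$. In each of the three models, a random $k$-generator one-relator group of complexity $n$ embeds into an ascending HNN extension of a finitely generated free group with probability $1-O((\log n)^{-1/4})$. In particular, with probability tending to $1$ it is residually finite, virtually residually (finite $p$)-group for all sufficiently large primes $p$, and coherent.
\end{theorem}

We quote two things, both of which are also used in \cite{SS}.
\begin{enumerate}
\item[(A)] An ascending HNN extension of a finitely generated free group is residually finite \cite{BS}, virtually residually (finite $p$)-group for all but finitely many primes $p$ \cite{BS2}, and coherent \cite{FH}.
\item[(B)] There is $c=c(k)>0$ such that the number of isomorphism classes in Model IC is at least $c(2k-1)^n/n$ \cite[Section 3]{KSS}.
\end{enumerate}
Statement (A) serves only to deduce the second sentence of the theorem from the first, and (B) only to pass to Model IC.

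The outline of the proof is that of \cite{SS}. The relator traces a closed walk. If some corner of the convex hull of this walk is visited just once, then the group embeds; this criterion goes back to Brown \cite{Brown}. If the hull has many corners, then inserting commutators shows that such a corner is very likely to exist. Lemma \ref{many} below is the argument of \cite{SS} for this step.

The main difficulty is to show that there are many corners. In \cite{SS} this takes a central limit theorem and an invariance principle for cyclically reduced words, and an extension to Brownian bridges of the Cranston--Hsu--March theorem \cite{CHM} on the smoothness of the Brownian convex hull. We replace all of this by Lemmas \ref{insert} and \ref{few}. The idea is to cut out a subword of length $L$, shift it cyclically, and paste it in at a corner. If there are few corners, the subword can be found again, so only the $L$ choices of the shift are lost. Since $\sum 1/L$ diverges, words with few corners must be rare. The cyclic shift and the harmonic series are borrowed from Baxter's computation of the \emph{expected} number of sides of the hull of a planar walk \cite{Baxter} (see \cite{Mys} for lattice walks). An expectation is not enough here. The new point is to use other subwords as markers for finding the one that was moved, which gives a bound in probability.

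The algebraic part is also shorter. In \cite{SS} the group is embedded into a 2-generator one-relator group by means of Olshanskii's congruence extension theorem \cite{Ol}, and then Brown's theorem is applied. We use only Magnus rewriting and Lemma \ref{partial}. That lemma and the construction in its proof are due to Chong and Wise \cite{CW}, who verify the embedding by small cancellation theory. We verify it directly.

\section{One-relator groups}

\subsection{Embedding into ascending HNN extensions}

\begin{lemma}[Chong--Wise \cite{CW}]\label{partial}
Let $F=A*B$ be a finitely generated free group, and let $\alpha\colon A\to F$ be an injective homomorphism. Then $H=\langle F,t\mid tat^{-1}=\alpha(a),\ a\in A\rangle$ embeds into an ascending HNN extension of a finitely generated free group.
\end{lemma}

\begin{proof}
Let $C$ be free of rank 2, and choose any injective homomorphism $\beta\colon B*C\to C$. Then $\alpha*\beta\colon A*(B*C)\to F*C$ is an injective endomorphism of $F*C$. Let $E$ be the corresponding ascending HNN extension, with stable letter $t$, and let $\iota\colon H\to E$ be the natural map.

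For every $N$, the subgroups $\beta(B),\dots,\beta^N(B)$ generate their free product in $C$. Indeed, if this holds for $N$, then $B,\beta(B),\dots,\beta^N(B)$ generate their free product in $B*C$, and applying $\beta$ gives the claim for $N+1$. Hence $F,\beta(B),\dots,\beta^N(B)$ generate their free product in $F*C\le E$. These subgroups are the isomorphic images under $\iota$ of $F,\ tBt^{-1},\dots,t^NBt^{-N}$. So $\iota$ is injective on
\[
H_N=\langle F,\ tBt^{-1},\dots,t^NBt^{-N}\rangle .
\]

Since $tAt^{-1}\le F$, induction on $j$ shows that $t^jFt^{-j}\le H_j$ for $j\ge0$. An element of $\ker\iota$ has exponent sum zero in $t$, so it is a product of elements of the subgroups $t^jFt^{-j}$, $j\in\Z$. After conjugation by a large power of $t$ it lies in some $H_N$. Therefore it is trivial.
\end{proof}

\subsection{Relators with a unique peak}

A \emph{height} is a homomorphism $\phi\colon F_k\to\R$. A word $w=a_1\cdots a_n$ has \emph{positions} $0,\dots,n$, and the height of the position $p$ is $\phi(a_1\cdots a_p)$. A position of maximal height is a \emph{$\phi$-peak} of $w$. For a relator $R$ with $\phi(R)=0$ we identify the positions $0$ and $n$.

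\begin{theorem}\label{peak}
Let $R$ be a cyclically reduced word of length at least $2$. Suppose that there is an integer-valued height $\phi$ such that $\phi(R)=0$ and $R$ has exactly one $\phi$-peak. Then $G_R$ embeds into an ascending HNN extension of a finitely generated free group.
\end{theorem}

\begin{proof}
In the cyclic word $R$, the peak lies between letters $a$ and $b^{-1}$ with $\phi(a),\phi(b)>0$. We have $b\ne a$ since $R$ is cyclically reduced, so $a$ and $b$ involve different generators. Renaming and inverting generators, we may assume that $a=x_1$. If $x_1^{\pm1}$ occurs only once in $R$, then $G_R$ is free and embeds into the ascending HNN extension $G_R\times\Z$. Assume that it occurs more than once.

We apply Magnus rewriting in $G_R*\langle t\rangle$. Put $d_i=\phi(x_i)$ and $y_{i,h}=t^hx_it^{-h-d_i}$ for $h\in\Z$. In $R$, replace each letter $x_i$ leading from height $h$ to height $h+d_i$ by $y_{i,h}$, and each letter $x_i^{-1}$ leading from $h+d_i$ to $h$ by $y_{i,h}^{-1}$. The powers of $t$ cancel, so the resulting word $R'$ represents $R$. It is cyclically reduced as a word in the $y_{i,h}$, because $R$ is cyclically reduced.

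Let $P$ and $Q$ be the least and the greatest $h$ for which $y_{1,h}^{\pm1}$ occurs in $R'$. Exactly one occurrence of $x_1^{\pm1}$ is adjacent to the peak, so $y_{1,Q}^{\pm 1}$ occurs exactly once, and $P<Q$. Hence the relation $R'=1$ can be written as $y_{1,Q}=W$, where the reduced word $W$ involves $y_{1,P}$ but not $y_{1,Q}$.

Choose $N$ larger than all $|h|$ occurring in $R'$. The group $G_R*\langle t\rangle$ is presented by the generators $t$, $y_{1,h}$ ($P\le h\le Q$) and $y_{i,h}$ ($i\ge2$, $|h|\le N$), subject to $y_{1,Q}=W$ and to the relations $ty_{i,h}t^{-1}=y_{i,h+1}$ among these generators. Eliminating $y_{1,Q}$ gives
\[
G_R*\langle t\rangle=\langle F,t\mid tft^{-1}=\alpha(f),\ f\in A\rangle .
\]
Here $F=A*B$ is free on the remaining $y_{i,h}$, the factor $B$ is generated by $y_{2,N},\dots,y_{k,N}$, and $A$ is generated by the rest of the basis. The map $\alpha$ sends $y_{1,Q-1}$ to $W$ and every other basis element $y_{i,h}$ of $A$ to $y_{i,h+1}$.

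By Lemma \ref{partial}, it remains to check that $\alpha$ is injective. Let $U$ be generated by the basis elements $y_{i,h+1}$ just mentioned; $y_{1,P}$ is not among them. So $W=sW_0s'$, where $s,s'\in U$ and the non-empty reduced word $W_0$ begins and ends with letters outside $U$. Every non-zero power of $W_0$, once reduced, also begins and ends with such letters. Thus $\alpha(A)=U*\langle W_0\rangle$ is free of the same rank as $A$. Finitely generated free groups are Hopfian, so $\alpha$ is injective.
\end{proof}

\subsection{Three or more generators and walks in the plane}\label{plane}

Let $\bar w\in\Z^k$ be the image of a word $w$ under abelianization. For each $\xi\in\Z^k$ fix a linear map $\pi_\xi\colon\Z^k\to\Z^2$ of rank 2 with $\pi_\xi(\xi)=0$. This is possible because $k\ge3$. Let $V_\xi$ be the 2-dimensional space of heights $w\mapsto\lambda(\pi_\xi(\bar w))$, where $\lambda$ is a linear function on $\R^2$.

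\begin{definition}
Let $R=a_1\cdots a_n$ be cyclically reduced, and let $\xi=\bar R$. The \emph{trace} of $R$ is the closed walk in $\Z^2$ that visits the point $\pi_\xi(\overline{a_1\cdots a_p})$ at the position $p\in\Z/n\Z$. A \emph{corner} of $R$ is a vertex of the convex hull of the trace (the hull may be a segment). A corner is \emph{simple} if it is visited at only one position.
\end{definition}

The heights in $V_\xi$ vanish on $R$, and we view them as linear functions on the plane. Each of them attains its maximum over the trace at a corner. Conversely, for each corner, the heights whose maximum over the trace is attained at that corner and nowhere else form a non-empty open cone in $V_\xi$. Such a cone contains an integer-valued height, so Theorem \ref{peak} gives the following.

\begin{lemma}\label{simple}
If a cyclically reduced word $R$ of length at least $2$ has a simple corner, then $G_R$ embeds into an ascending HNN extension of a finitely generated free group.\qed
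\end{lemma}

\section{Random words}

\subsection{Preliminaries}

Put $q=2k-1$. There are at most $2q^n$ reduced words of length $n\ge0$, and at least $2kq^{n-2}(q-1)\ge q^n/2$ cyclically reduced words of length $n\ge2$.

\begin{lemma}\label{models}
If a property of groups fails with probability $O((\log n)^{-1/4})$ in Model CR, then the same is true in Models NR and IC.
\end{lemma}

\begin{proof}
In Model NR, let $\ell$ be the length of the cyclic reduction of $R$. By the symmetry of the Cayley tree, the reduced form of $R$ is uniformly distributed once its length is given. All cyclically reduced words of a given positive length have the same number of reduced extensions $zwz^{-1}$ with $|z|$ given. So, conditionally on $\ell$, the group $G_R$ is distributed as in Model CR of complexity $\ell$. Now $\ell$ is at least the absolute value of the sum of all exponents in $R$. This is a sum of $n$ independent signs, and it takes each value with probability $O(n^{-1/2})$. Hence $\ell>n^{1/4}$ with probability $1-O(n^{-1/4})$, and the claim follows.

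For Model IC, note that only $O(q^{n/2})$ cyclically reduced words of length $n$ are proper powers. Every other such word has $n$ distinct cyclic shifts, all defining the same group. So the property fails for $O\bigl((\log n)^{-1/4}q^n/n+q^{n/2}\bigr)$ isomorphism classes, and we apply (B).
\end{proof}

\subsection{Corners of a random word}

We first show how to hide a word at a peak of another word so that it can be found again.

Let $I$ be a set of non-zero heights \emph{with common signs}, meaning that for each $i$ the sign ($+$, $0$ or $-$) of $\phi(x_i)$ is the same for all $\phi\in I$. Call a pair $(u,v)$ of reduced words \emph{$I$-admissible} if
\begin{itemize}
\item $u$ is non-empty and $\psi(u)=0$ for some $\psi\in I$;
\item some position of $v$ is a $\phi$-peak of $v$ for all $\phi\in I$ simultaneously.
\end{itemize}

\begin{lemma}\label{insert}
To each $I$-admissible pair $(u,v)$ one can assign a reduced word $w_I(u,v)$ of length $|u|+|v|+8$, with the same image in $\Z^k$ as $uv$, in such a way that for every word $w$
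\[
\sum_{(u,v):\ w_I(u,v)=w}\frac1{|u|}\le 20 .
\]
\end{lemma}

\begin{proof}
Let $f$ be the first letter of $u$. Since $k\ge3$, some generator $x$ is involved in neither the first nor the last letter of $u$. The word $uxf^{-1}x^{-1}f$ is cyclically reduced, and $\psi$ vanishes on it. Let $u'$ be its cyclic shift starting at a $\psi$-peak. Then both ends of $u'$ are $\psi$-peaks of $u'$.

Choose a letter $a$ with $\phi(a)>0$ for all $\phi\in I$. Choose a letter $b$ with $\phi(b)\ge0$ for all $\phi\in I$, whose generator is involved in neither the first nor the last letter of $u'$. Cut $v=v_1v_2$ at a common peak, and put
\[
w=w_I(u,v)=v_1\,a\,b\,u'\,b^{-1}a^{-1}\,v_2 .
\]
As the cut is at a peak, $v_1$ does not end with $a^{-1}$ and $v_2$ does not begin with $a$. Also $b\neq a^{-1}$. So $w$ is reduced, and it has the required length and image in $\Z^k$.

Let $\phi\in I$. All positions of $v_1$ are strictly lower than the position after the displayed $a$, and all positions of $v_2$ are strictly lower than the position before the displayed $a^{-1}$. Thus every $\phi$-peak of $w$ lies in the subword $bu'b^{-1}$. For $\phi=\psi$ it follows that both ends of $u'$ are peaks of $w$.

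Let $p$ and $p'$ be the first and the last positions of $w$ that are $\phi$-peaks for some $\phi\in I$. They depend only on $w$ and $I$. We have shown that $u'$ begins at $p$ or $p+1$, and ends at $p'-1$ or $p'$. Each of these four possibilities determines $u'$, $v$ and $|u|=|u'|-4$. It leaves at most $|u|+4\le5|u|$ choices for $u$, one for each cyclic shift of $u'$. So each of the four contributes at most $5$ to the sum.
\end{proof}

To recover $u$ one has to know $I$. In the next proof, $I$ is read off from two other subwords, which stay where they are.

\begin{lemma}\label{few}
Let $m\ge1$, $r=2\cdot3^km+1$ and $n>2mr$. The number of cyclically reduced words of length $n$ with at most $m$ corners is at most
\[
\frac{320\,r^3q^{n+8}}{\log\bigl(n/(2mr)\bigr)} .
\]
\end{lemma}

\begin{proof}
Put $K=\lfloor n/(2mr)\rfloor$ and $\Lambda=1+\frac12+\dots+\frac1K\ge\log\bigl(n/(2mr)\bigr)$. Let $X$ be the set of words to be counted. Let $Y$ consist of those words in $X$ for which every corner is visited at one of the positions $rK,\dots,n-1$.

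A cyclic shift only translates the trace, so $X$ is invariant under shifts. Given $R\in X$, mark one visit to each corner. At most $mrK\le n/2$ of the $n$ shifts move a mark into $\{0,\dots,rK-1\}$, and all other shifts of $R$ lie in $Y$. Averaging over shifts gives $|X|\le2|Y|$.

Consider all factorizations
\[
R=u_1u_2\cdots u_r\,v,\qquad R\in Y,\quad 1\le|u_s|\le K\ \text{ for } s=1,\dots,r.
\]
Give each the weight $\prod_s|u_s|^{-1}$. The total weight is $|Y|\Lambda^r$. We now bound it from above by assigning a code to each factorization.

For every $\xi\in\Z^k$ and every word $u$, fix in advance a height $\phi_{\xi,u}$ in the plane $V_\xi$ with
\[
\phi_{\xi,u}(u)=0,\qquad |\phi_{\xi,u}(x_1)|+\dots+|\phi_{\xi,u}(x_k)|=1 .
\]
Given a factorization, put $\xi=\bar R$ and $\phi_s=\phi_{\xi,u_s}$. Color the index $s$ by the signs of $\phi_s(x_1),\dots,\phi_s(x_k)$ together with a corner of $R$ at which $\phi_s$ is maximal. There are at most $3^km$ colors, so some three indices have the same color. Once the signs are fixed, the normalization above is a linear equation, so the three corresponding heights lie on a line in $V_\xi$. We can therefore name the three indices $i,j,l$ so that $\phi_j$ belongs to the segment $I=[\phi_i,\phi_l]$.

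The heights in $I$ are non-zero, have common signs, and are all maximal at the same corner. That corner is visited within $v$, since $R\in Y$. As $\phi_j(u_j)=0$, the pair $(u_j,v)$ is $I$-admissible. The \emph{code} of the factorization is
\[
(i,j,l),\qquad (u_s)_{s\ne j},\qquad w=w_I(u_j,v).
\]

The code determines $\xi=\bar w+\sum_{s\ne j}\bar u_s$. Hence it determines $\phi_i$, $\phi_l$ and $I$. By Lemma \ref{insert}, the factorizations with a given code have total weight at most $20\prod_{s\ne j}|u_s|^{-1}$.

There are at most $r^3$ triples $(i,j,l)$. Once the triple and the lengths $|u_s|$, $s\ne j$, are fixed, the code is determined by the three reduced words $u_1\cdots u_{j-1}$, $u_{j+1}\cdots u_r$ and $w$. Their lengths are then known and add up to $n+8$, so there are at most $8q^{n+8}$ such codes. Summing over the triples and the $r-1$ lengths, we get
\[
|Y|\Lambda^r\le 160\,r^3q^{n+8}\Lambda^{r-1}.
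\]
Thus $|X|\le 320\,r^3q^{n+8}/\Lambda$.
\end{proof}

Call a cyclically reduced word \emph{bad} if none of its corners is simple.

\begin{lemma}\label{many}
There are at most $6q^{n+4}/m$ bad words of length $n$ with at least $m$ corners.
\end{lemma}

\begin{proof}
Let $R$ be such a word. Choose a corner, a position $p\in\{0,\dots,n-1\}$ at which it is visited, and a height $\phi\in V_{\bar R}$ that is maximal at this corner. By Section \ref{plane}, $\phi$ may be varied in an open subset of the plane $V_{\bar R}$, so we may assume that it is non-zero on at least two generators. Pick letters $a\ne b$ with $\phi(a),\phi(b)>0$, and let $R^*$ be obtained by inserting $aba^{-1}b^{-1}$ at $p$.

Since $p$ is a $\phi$-peak, it is neither preceded by $a^{-1}$ nor followed by $b$ in the cyclic word $R$. So $R^*$ is cyclically reduced. It has the same image in $\Z^k$ as $R$, and its trace is the trace of $R$ with a loop added. The position $p+2$ is the only $\phi$-peak of $R^*$, so $R^*$ has a simple corner.

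On the other hand, a corner of $R^*$ that lies on the old trace is a corner of $R$, and so is visited at least twice. Hence simple corners of $R^*$ can be visited only at the positions $p+1$, $p+2$, $p+3$. It follows that $R^*$ determines the pair $(R,p)$ up to three possibilities. Each $R$ gives at least $m$ such pairs, one for each corner, and there are at most $2q^{n+4}$ words $R^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=\lceil(\log n)^{1/4}\rceil$. By Lemmas \ref{few} and \ref{many}, the proportion of bad words among the cyclically reduced words of length $n$ is
\[
O\Bigl(\frac{m^3}{\log n}+\frac1m\Bigr)=O\bigl((\log n)^{-1/4}\bigr).
\]
If $R$ is not bad, then $G_R$ has the required embedding by Lemma \ref{simple}. This proves the first assertion in Model CR, and Lemma \ref{models} gives it in Models NR and IC. The second assertion follows from (A), since all three properties pass to subgroups.
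\end{proof}

\section{What happens with two generators? A question}

For $k=2$ and $\bar R\ne0$, the heights vanishing on $R$ form a line rather than a plane. The trace is then one-dimensional and has at most two corners, so there is no analogue of Lemma \ref{few}. Indeed, Dunfield and Thurston \cite{DT} showed that in this case Brown's criterion fails with probability bounded away from zero.

For $k\ge3$ we have not tried to optimize the rate in Theorem \ref{main}.

\begin{question}
Let $k\ge3$. Is the proportion of bad words among the cyclically reduced words of length $n$ at most $n^{-\varepsilon}$ for some $\varepsilon>0$ and all large $n$?
\end{question}

\end{document}
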